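\documentclass[11pt,oneside]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\step}[1]{\medskip\noindent\underline{\textit{#1}}}
\newcommand\blfootnote[1]{\begingroup\renewcommand\thefootnote{}\footnote{#1}\addtocounter{footnote}{-1}\endgroup}

\title{On regular topological realizations of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a non-trivial connected Polish group whose only continuous self-maps are the constant maps and the translations. We also give $SO(3)$ a compact, connected, Hausdorff topology whose only homeomorphisms are the left translations. In both cases the group of homeomorphisms acts simply transitively and coincides with the group of homotopy classes of self-homotopy equivalences. Thus there are infinite uniquely homogeneous spaces that are Polish, and others that are compact Hausdorff. This answers two questions going back to Burgess and van Mill. As an application, we realize every homomorphism of countable groups as the natural map from the homeomorphisms to the self-homotopy equivalences of a Polish space.
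\end{abstract}

\section{Introduction}
\blfootnote{2020 Mathematics Subject Classification: 54H11, 54H15, 54F15, 22A05, 55P10.}
\blfootnote{Keywords: Automorphism group, homotopy equivalence, uniquely homogeneous space, Polish group, continuum.}

For a topological space $X$, we write $Aut(X)$ for its group of homeomorphisms, $\mathcal{E}(X)$ for its group of homotopy classes of self-homotopy equivalences, and $\tau:Aut(X)\rightarrow\mathcal{E}(X)$ for the natural homomorphism. Every finite group is $Aut(X)$ for a finite space \cite{birkhoff}, and every group is $Aut(X)$ for a metric space and for a compact Hausdorff space \cite{degroot}. For $\mathcal{E}(X)$, C. Costoya and A. Viruel realized the finite groups by simply connected CW-complexes \cite{costoya}; infinite groups are treated in \cite{benkhalifa,bai}. P.J. Chocano, M.A. Mor\'on and F.R. Ruiz del Portal proved in \cite{cmr} that every homomorphism of groups is $\tau$ for some Alexandroff space.

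In these constructions, copies of the group are joined by auxiliary pieces that destroy the unwanted symmetries. The introduction of \cite{cmr} reviews the efforts to reduce this auxiliary part: a finite group $G$ is realized with $4|G|$ points in \cite{barmak} and with $3|G|$ points in \cite{babai}. The extreme form of the problem is to have no auxiliary part, so that the space is the group itself and its homeomorphisms are the left translations. We call this a \emph{regular realization}. Equivalently, the space is \emph{uniquely homogeneous}: for all points $x$ and $y$, exactly one homeomorphism sends $x$ to $y$. A homogeneous finite $T_0$ space is discrete, so a regular realization by a $T_0$ space with more than two points must be infinite.

C.E. Burgess asked in 1955 whether there is a non-degenerate uniquely homogeneous metrizable continuum \cite{burgess}. After work of G.S. Ungar \cite{ungar}, W. Barit and P. Renaud proved that no locally compact separable metrizable space with more than two points is uniquely homogeneous \cite{barit}. In 1983, J. van Mill obtained by transfinite induction a connected separable metrizable group whose only homeomorphisms are the translations \cite{vanmill}. Further examples, with only trivial continuous self-maps, are due to A.V. Arhangel'skii and van Mill \cite{avm}. These results left two questions, for which we refer to \cite{vanmill,avm,survey}. Is there an infinite uniquely homogeneous space that is Polish, that is, separable and completely metrizable? Is there one that is compact Hausdorff? To the best of our knowledge both have remained open. We answer them affirmatively, with spaces that realize the group in the homotopy category as well.

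A \emph{continuum} is a non-empty compact connected Hausdorff space. A group is \emph{Boolean} if each of its elements has order at most two. The Polish case rests on the following lemma.

\begin{lem}\label{lem:main}
Let $Q$ be a Polish Boolean group, $L$ a metrizable continuum and $s:L\rightarrow Q$ a continuous map. There exist a Polish Boolean group $A$, a metrizable continuum $K$, a continuous surjection $g:K\rightarrow L$, a continuous map $i:K\rightarrow A$ and a continuous homomorphism $\pi:A\rightarrow Q$ such that $\pi i=sg$ and $\pi$ is constant on every connected subset of some neighbourhood of $0$.
\end{lem}

Iterating Lemma \ref{lem:main} produces a group whose continuous self-maps are all affine. The linear parts are then removed by passing to a quotient.

\begin{thm}\label{thm:polish}
There exists a non-trivial connected Polish Boolean group $X$ such that every continuous map $X\rightarrow X$ is constant or a translation. Every path in $X$ is constant, and $Aut(X)\simeq\mathcal{E}(X)\simeq X$. There is a family of $2^{\aleph_0}$ such groups in which every continuous map between different members is constant.
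\end{thm}

The compact case uses a different, geometric construction.

\begin{thm}\label{thm:compact}
There exists a first countable continuum $X$ such that $Aut(X)$ is isomorphic to $SO(3)$ as an abstract group and acts simply transitively on $X$, and $\tau:Aut(X)\rightarrow\mathcal{E}(X)$ is an isomorphism. There are $2^{\aleph_0}$ pairwise non-homeomorphic such continua.
\end{thm}

\begin{cor}\label{cor:uh}
There exist an infinite uniquely homogeneous Polish space and an infinite uniquely homogeneous compact Hausdorff space.
\end{cor}

By \cite{barit}, no space has both properties. Finally, we use a group from Theorem \ref{thm:polish} as a building block to show that, for countable groups, the main theorem of \cite{cmr} does not depend on the failure of the Hausdorff axiom.

\begin{thm}\label{thm:homo}
For every homomorphism $f:G\rightarrow H$ of countable groups there exist a connected Polish space $X_f$ and isomorphisms $Aut(X_f)\simeq G$ and $\mathcal{E}(X_f)\simeq H$ under which $\tau$ becomes $f$.
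\end{thm}

Several ingredients have earlier sources. Working with a Boolean group and removing unwanted maps one at a time is the strategy of \cite{vanmill}. Here Lemma \ref{lem:main} reduces the list of maps to a countable one, and this is what allows us to keep completeness. We use the step functions of S. Hartman and J. Mycielski \cite{hartman}. Obtaining rigidity from an inverse sequence of continua goes back at least to H. Cook \cite{cook}. The spaces of Theorem \ref{thm:compact} are resolutions in the sense of V.V. Fedorchuk \cite{fedorchuk}; see \cite{watson} for this method and its earlier use in constructing homogeneous compact spaces. The proof of Theorem \ref{thm:homo} combines the plan of \cite{cmr} with the rigid dendrites of \cite{wille}.

Section \ref{sec:prelim} collects facts about Boolean groups and continua, and Section \ref{sec:examples} contains two motivating examples. Lemma \ref{lem:main} is proved in Section \ref{sec:lemma} and Theorem \ref{thm:polish} in Section \ref{sec:polish}. Section \ref{sec:compact}, which can be read independently, contains the proof of Theorem \ref{thm:compact}. Theorem \ref{thm:homo} is proved in Section \ref{sec:homo}.

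\section{Preliminaries}\label{sec:prelim}

Boolean groups are written additively and regarded as vector spaces over $\F_2$. A \emph{norm} on a Boolean group is a non-negative subadditive function $\|\cdot\|$ that vanishes exactly at $0$. It defines the metric $\|x+y\|$. Every Polish Boolean group has a complete norm inducing its topology, and we always fix one. Closed subgroups, countable products and quotients by closed subgroups of Polish Boolean groups are Polish. A quotient $A/R$ carries the norm $\inf_{r\in R}\|a+r\|$. See \cite[Chapter 2]{gao} for these facts.

\begin{df}\label{df:steps}
Let $C$ be a Polish Boolean group. We denote by $C^\bullet$ the completion of the group of right-continuous step functions $e:[0,1)\rightarrow C$ with respect to the norm $\int_0^1\|e(t)\|\,dt$. For $c\in C$ and $t\in[0,1]$, let $c\chi_t$ be the function equal to $c$ on $[0,t)$ and to $0$ elsewhere.
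\end{df}

The group $C^\bullet$ is Polish and Boolean, and $(c,t)\mapsto c\chi_t$ is continuous. The map $c\mapsto c\chi_1$ is an isometry, by which we regard $C$ as a closed subgroup of $C^\bullet$.

\begin{prop}\label{prop:large}
Let $A$ be a non-trivial connected Polish Boolean group. Then compact subsets of $A$ are nowhere dense, and there is $\eta>0$ such that, for every finite set $S\subset A$, some point of $A$ is at distance greater than $\eta$ from $S$.
\end{prop}
\begin{proof}
A continuous character of $A$ takes values in $\{\pm1\}$, so it is trivial. Since the characters of a locally compact Abelian group separate points, $A$ is not locally compact. This gives the first assertion. Being complete and not compact, $A$ is not totally bounded, which gives the second.
\end{proof}

The limit of an inverse sequence of metrizable continua is a metrizable continuum. If the bonding maps are surjective, so are the projections. We use \v{C}ech cohomology, which turns inverse limits of compact Hausdorff spaces into direct limits \cite[Chapter X]{es}. For a discrete Abelian group $R$, the group $\check H^1(K;R)$ classifies the principal $R$-bundles over $K$.

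\begin{prop}\label{prop:kill}
For every metrizable continuum $K$ there are a metrizable continuum $L$ and a continuous surjection $L\rightarrow K$ that induces the zero map on $\check H^1(\,\cdot\,;\F_2)$.
\end{prop}
\begin{proof}
The group $\check H^1(K;\F_2)$ is countable. Let $\xi_1,\xi_2,\dots$ be a list of the corresponding double coverings and put $M_0=K$. If the pullback of $\xi_j$ to $M_{j-1}$ is trivial, let $M_j=M_{j-1}$. Otherwise let $M_j$ be its total space, which is connected. Take $L=\varprojlim M_j$.
\end{proof}

\begin{prop}\label{prop:lift}
Let $A$ be a Polish Boolean group, let $R$ be a subgroup whose non-zero elements have norm greater than $\eta>0$, and let $q:A\rightarrow A/R$ be the projection. Then $q$ maps the open ball of radius $\eta/4$ about $0$ isometrically onto the corresponding ball of $A/R$. If $K$ is a continuum with $\check H^1(K;\F_2)=0$, then every continuous map $(K,x_0)\rightarrow(A/R,0)$ has a unique continuous lift $(K,x_0)\rightarrow(A,0)$.
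\end{prop}
\begin{proof}
The first assertion follows from the definition of the quotient norm, and it shows that $q$ is a principal $R$-bundle. By compactness, its pullback to $K$ has transition functions with finitely many values in all. These values generate a subgroup isomorphic to some $\F_2^d$. Since $\check H^1(K;\F_2^d)=0$, the pullback is trivial. Two lifts differ by a continuous map $K\rightarrow R$, which is constant.
\end{proof}

Our graphs are directed and may have multiple edges. Morphisms send vertices to vertices and edges to edges, preserving directions. We also regard graphs as one-dimensional complexes, with each edge parametrized by $[0,1]$. For a finite graph $P$, let $C_0(P)$ and $C_1(P)$ be the groups of chains with coefficients in $\F_2$, and let $\partial$ be the boundary map. A chain $c$ is identified with a set of vertices or edges, and $|c|$ is its cardinality. The map on chains induced by a morphism $p$ is also written $p$.

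\section{Examples and motivation of Lemma \ref{lem:main}}\label{sec:examples}

The examples in this section are not used in the proofs. The first one shows what Lemma \ref{lem:main} is for.

\begin{ex}
Let $F$ be a holomorphic self-map of a compact complex torus. If $a$ is small, the map $x\mapsto F(x+a)-F(x)$ takes values in one chart, so it is constant by the maximum principle. It follows that $F$ is affine. We want a similar argument for continuous maps. It cannot be true that all small maps from continua are constant, because a non-degenerate metrizable continuum has arbitrarily small non-degenerate subcontinua. However, it is enough that small maps become constant after composing with a homomorphism $\pi$, provided that such homomorphisms separate points.
\end{ex}

The continuum $K$ of Lemma \ref{lem:main} will be an inverse limit of finite graphs $P_n$ with vertices labelled by points of $L$. The labels vary more and more slowly, so that in the limit they are constant along edges. Moving inside a small connected subset of $A$ will amount to changing a $1$-chain of each $P_n$ gradually, while its boundary remains small and its image in $P_0$ remains zero. We must prevent such a chain from becoming long.

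\begin{ex}\label{ex:solenoid}
Let $P_n$ be a cycle of length $2^{n+1}$ and let $P_{n+1}\rightarrow P_n$ be the double covering. A chain formed by two antipodal arcs of $P_{n+1}$ has at most four boundary points and has image zero in $C_1(P_n)$. It can grow, two edges at a time, until it fills $P_{n+1}$.
\end{ex}

The chain in Example \ref{ex:solenoid} can grow because different long arcs have the same image. We will rule this out by mapping long arcs according to different lines of an affine plane over a finite field.

\section{Proof of Lemma \ref{lem:main}}\label{sec:lemma}

Choose a compatible metric $d$ on $L$ such that $\|s(x)+s(y)\|\leq d(x,y)$ for all $x,y\in L$. Let $\kappa:\{0,1\}^{\mathbb N}\rightarrow L$ be a continuous surjection. Splitting the cylinder sets one at a time, in order of length, we obtain clopen partitions $\mathcal U_0,\mathcal U_1,\dots$ of $\{0,1\}^{\mathbb N}$, each refining the previous one, such that $|\mathcal U_n|=n+1$ and
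$$\delta_n=\max_{u\in\mathcal U_n}\operatorname{diam}\kappa(u)\longrightarrow 0.$$
Put
$$b_n=2^{2n+5},\qquad q_n=2^{3n+12},\qquad \ell_0=2,\qquad \ell_{n+1}=b_n\ell_n,$$
and fix an ordered subset $S_n$ of the field $\F_{q_n}$ with $b_n-1$ elements.

\step{Construction of the graphs $P_n$ and properties.} We start with one vertex for each $u\in\mathcal U_n$. These vertices are called \emph{hubs}. We add the following directed paths, each of length $\ell_n$ and with its own new interior vertices:
\begin{itemize}
\item a \emph{bridge} from $u$ to $v$ for every ordered pair $(u,v)$ with $\kappa(u)\cap\kappa(v)\neq\emptyset$, including the pairs with $u=v$;
\item a \emph{petal} from $u$ to $u$ for every hub $u$ and every $(\alpha,\beta)\in S_n\times\F_{q_n}$.
\end{itemize}
Bridges and petals are called \emph{strands}. The resulting graph $P_n$ is connected, because the sets $\kappa(u)$ form a finite closed cover of the connected space $L$.

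The number of strands of $P_{n+1}$ is at most
$$(n+2)^2+(n+2)(b_{n+1}-1)q_{n+1}\leq(n+2)b_{n+1}q_{n+1}\leq2^{6n+23}<q_n^2.$$
Hence we can assign to the strands $\gamma$ of $P_{n+1}$ pairwise different polynomials $\varphi_\gamma$ of degree at most one over $\F_{q_n}$. We define a morphism $p_n:P_{n+1}\rightarrow P_n$ as follows. A hub $u$ goes to the hub $\bar u\in\mathcal U_n$ that contains it. A strand $\gamma$ from $u$ to $v$ is cut into $b_n$ consecutive \emph{blocks} of length $\ell_n$. The first $b_n-1$ blocks go to the petals at $\bar u$ indexed by $(\alpha,\varphi_\gamma(\alpha))$, for $\alpha\in S_n$. The last block goes to the bridge from $\bar u$ to $\bar v$.

Thus the image of a strand does not run through any petal twice, and the images of two different strands have at most one petal in common.

\begin{lem}\label{lem:barrier}
If $c\in C_1(P_{n+1})$ satisfies $|\partial c|\leq2^{n+1}$ and $\ell_{n+1}/2\leq|c|<\ell_{n+1}$, then $|p_nc|\geq\ell_n$.
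\end{lem}
\begin{proof}
Let $k=2^{n+1}$, so that $b_n=8k^2$. Regard each strand as a linearly ordered set of edges, and split the part of $c$ in it into maximal runs of consecutive edges. No run is a whole strand, so every run has an end that is not a hub. Such an end meets exactly one edge of $c$. It therefore belongs to $\partial c$ and to no other run. Hence there are at most $k$ runs.

One run has at least $\ell_{n+1}/(2k)=4k\ell_n$ edges. It contains at least $4k-1$ whole blocks, and at least $4k-2$ of them go to pairwise different petals. At most $k-1$ other strands contain edges of $c$, and the image of each runs through at most one of these petals. So there is a petal each of whose edges is the image of exactly one edge of $c$. This petal is contained in $p_nc$.
\end{proof}

For each hub $u$ of $P_n$ choose $\lambda_n(u)\in\kappa(u)$. For an interior vertex $x$ of a strand starting at $u$, put $\lambda_n(x)=\lambda_n(u)$. Let $m\geq n$, let $x,y$ be vertices of one strand of $P_m$, and let $\bar y$ be the image of $y$ in $P_n$. Then
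\begin{equation}\label{eq:labels}
d(\lambda_m(x),\lambda_n(\bar y))\leq2\delta_n.
\end{equation}
Indeed, let $\bar u,\bar v\in\mathcal U_n$ be the images of the ends of the strand. By induction on $m-n$, the image of the strand is a union of strands with ends in $\{\bar u,\bar v\}$. So both labels lie in $\kappa(\bar u)\cup\kappa(\bar v)$, and these two sets intersect.

\step{Construction of $K$ and $g$.} Let $K=\varprojlim P_n$, which is a metrizable continuum. Let $V$ and $E$ be the inverse limits of the sets of vertices and of edges. Each $e\in E$ has an initial vertex $e^-\in V$ and a final vertex $e^+\in V$. Since the maps $p_n$ preserve the parameters of the edges, $K$ is the quotient of the compact space $V\sqcup(E\times[0,1])$ obtained by identifying $(e,0)$ with $e^-$ and $(e,1)$ with $e^+$.

By (\ref{eq:labels}), the limit $g(v)=\lim\lambda_n(v_n)$ exists uniformly in $v=(v_n)\in V$, and $g(e^-)=g(e^+)$ for all $e\in E$. Setting $g(e,t)=g(e^-)$ we get a continuous map $g:K\rightarrow L$. It is surjective: given $z\in\{0,1\}^{\mathbb N}$, the hubs containing $z$ form a point of $V$ with image $\kappa(z)$.

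\step{Construction of $A$, $\pi$ and $i$.} Choose $n_1<n_2<\cdots$ with $\delta_{n_j}\leq4^{-j}$. For $\epsilon\in\{0,1\}$, let $C_\epsilon$ be the group of sequences $x=(x_n)_{n\geq0}$ with $x_n\in C_\epsilon(P_n)$, $p_nx_{n+1}=x_n$ and
\begin{equation}\label{eq:norm}
\|x\|=\sum_{n\geq0}2^{-n}|x_n|+\sum_{j\geq1}2^{-j}|x_{n_j}|<\infty.
\end{equation}
It is a closed subgroup of an $\ell^1$-sum of finite normed groups, so it is Polish. The boundary map $\partial:C_1\rightarrow C_0$ satisfies $\|\partial c\|\leq2\|c\|$. Since the weights in (\ref{eq:norm}) are summable, we have continuous inclusions $V\rightarrow C_0$ and $E\rightarrow C_1$.

Define continuous homomorphisms $\sigma_j:C_0\rightarrow Q$ by
$$\sigma_j(x)=\sum_{y\in x_{n_j}}s(\lambda_{n_j}(y)).$$
Since $x_{n_j}$ is the image of the chain $x_{n_{j+1}}$, inequality (\ref{eq:labels}) gives
$$\|\sigma_{j+1}(x)+\sigma_j(x)\|\leq2\cdot4^{-j}|x_{n_{j+1}}|\leq2^{2-j}\|x\|.$$
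So the $\sigma_j$ converge, uniformly on bounded sets, to a continuous homomorphism $\sigma:C_0\rightarrow Q$, and $\sigma=sg$ on $V$. For $c\in C_1$ we also have $\|\sigma_j(\partial c)\|\leq2\cdot4^{-j}|c_{n_j}|\leq2^{1-j}\|c\|$. Therefore $\sigma\partial=0$.

Give $C_0\times C_1^\bullet$ the sum of the norms. The subgroup $N=\{(\partial c,c)\mid c\in C_1\}$ is closed, because $C_1$ is closed in $C_1^\bullet$ and $\partial$ is continuous. We put
$$A=(C_0\times C_1^\bullet)/N,\qquad\pi[x,w]=\sigma(x),$$
and we define $i:K\rightarrow A$ by $i(v)=[v,0]$ and $i(e,t)=[e^-,e\chi_t]$. Since $[e^-,e]=[e^+,0]$, the map $i$ is well defined and continuous. It satisfies $\pi i=sg$.

\begin{proof}[\textbf{Proof of Lemma \ref{lem:main}}]
It remains to find the neighbourhood of $0$. Let $T$ be a connected subset of $\{z\in A\mid\|z\|<1/4\}$ and let $z,z'\in T$. Choose representatives $(x,w)$ and $(x',w')$ of norm less than $1/4$. We must show that $\sigma(x+x')=0$.

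Fix $j\geq1$ and put $m=n_j$. Since $T$ is connected, there are points $z=z^0,z^1,\dots,z^r=z'$ of $T$, with $r\geq1$, such that $\|z^{t-1}+z^t\|<2^{-m-1}$. Choose representatives $(x^t,w^t)$ of norm less than $1/4$, using the given ones for $t=0$ and $t=r$. By the definition of the quotient norm, there are $c^t\in C_1$ with
$$\|x^{t-1}+x^t+\partial c^t\|+\|w^{t-1}+w^t+c^t\|<2^{-m-1}.$$
The second summand shows that $\|c^t\|<1$. The first one shows that $\partial c^t_n=x^{t-1}_n+x^t_n$ for all $n\leq m$. Put $y^0=0$ and $y^t=c^1+\dots+c^t$. For $n\leq m$ and $1\leq t\leq r$ we obtain
\begin{equation}\label{eq:steps}
|\partial y^t_n|=|x^0_n+x^t_n|<2^n,\qquad|y^t_n+y^{t-1}_n|=|c^t_n|<2^n.
\end{equation}

We claim that $|y^t_n|<\ell_n/2$ for all $t$ and all $n\leq m$. For $n=0$, the second inequality in (\ref{eq:steps}) gives $y^t_0=0$ for all $t$. Suppose that the claim holds for some $n<m$ and fails for $n+1$. Take the first $t$ with $|y^t_{n+1}|\geq\ell_{n+1}/2$. By (\ref{eq:steps}),
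$$|y^t_{n+1}|<\ell_{n+1}/2+2^{n+1}\leq\ell_{n+1}\qquad\text{and}\qquad|\partial y^t_{n+1}|<2^{n+1}.$$
Lemma \ref{lem:barrier} gives $|y^t_n|\geq\ell_n$. This contradiction proves the claim.

The chain $y^r_m$ therefore has fewer than $\ell_m$ edges. Its boundary is $x_m+x'_m$, which has fewer than $2^j$ vertices by the second sum in (\ref{eq:norm}). Each component of the subgraph formed by $y^r_m$ contains an even number of these vertices. So they can be grouped into pairs, each joined by a path of length less than $\ell_m$. Such a path contains at most one hub. Hence its ends lie on one strand or on two strands with a common hub, and by (\ref{eq:labels}) their labels are at distance at most $4\delta_m$. It follows that
$$\|\sigma_j(x+x')\|\leq2^{j-1}\cdot4\cdot4^{-j}=2^{1-j}.$$
The elements $x$ and $x'$ do not depend on $j$. Letting $j\rightarrow\infty$ we get $\sigma(x+x')=0$, that is, $\pi(z)=\pi(z')$.
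\end{proof}

\section{Proof of Theorem \ref{thm:polish} and remarks}\label{sec:polish}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:polish}}]
We first construct a group $A$ by iterating Lemma \ref{lem:main}. Then we construct a discrete subgroup $R$. The required groups are quotients of $A$ by subgroups of $R$.

\step{Construction of $A$ and properties.} Let $A_0=\F_2^\bullet$, $K_0=[0,1]$ and $i_0(t)=1\chi_t$. Suppose that $i_n:K_n\rightarrow A_n$ has been defined. Take $L_n\rightarrow K_n$ as in Proposition \ref{prop:kill} and apply Lemma \ref{lem:main} to the composition $L_n\rightarrow K_n\rightarrow A_n$. We get a map $i_{n+1}:K_{n+1}\rightarrow A_{n+1}$ covering $i_n$, with respect to a surjection $K_{n+1}\rightarrow L_n\rightarrow K_n$ and a homomorphism $A_{n+1}\rightarrow A_n$.

The limit $K=\varprojlim K_n$ is a metrizable continuum that maps onto $K_0$, and $\check H^1(K;\F_2)=0$. Fix $x_0\in K$ and define
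$$i:K\rightarrow\varprojlim A_n$$
as the limit of the maps $i_n$, translated so that $i(x_0)=0$. Let $A$ be the closed subgroup generated by $i(K)$, and let $\pi_n:A\rightarrow A_n$ be the projections. The group $A$ is Polish. It is connected, being the closure of the increasing union of the continua $i(K)+\dots+i(K)$. The homomorphisms $\pi_n$ separate points, and no map $\pi_ni$ is constant. Moreover, for each $n$ there is $\varepsilon_n>0$ such that $\pi_n$ is constant on every connected subset of the open ball of radius $\varepsilon_n$ about $0$ in $A$. Indeed, $\pi_{n+1}$ maps a small ball into the neighbourhood given by Lemma \ref{lem:main} for $A_{n+1}\rightarrow A_n$.

Let $\mathcal C$ be the space of continuous maps $\psi:(K,x_0)\rightarrow(A,0)$ with the uniform metric. It is separable. If $\psi,\psi'\in\mathcal C$ are at distance less than $\varepsilon_n$, then $\pi_n$ vanishes on the connected set $(\psi+\psi')(K)$. Consequently,
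\begin{equation}\label{eq:loc}
\text{the function }\psi\mapsto\pi_n\psi\text{ is locally constant on }\mathcal C,
\end{equation}
and it takes only countably many values. Hence the set
$$\Theta=\{(n,\pi_n\psi)\mid n\geq0,\ \psi\in\mathcal C,\ \pi_n\psi\neq0,\ \pi_n\psi\neq\pi_ni\}$$
is countable.

\step{Construction of $R$.} Let $B$ be the $\F_2$-vector space with basis $K$. Every map from $K$ to a Boolean group extends linearly to $B$, and we keep its name. The subgroup $i(B)$ is dense in $A$. Take $\eta$ as in Proposition \ref{prop:large}, and enumerate $(\Theta\sqcup\{*\})\times\mathbb N$ as $(t_j,m_j)_{j\geq1}$. When $t_j\in\Theta$ we write $t_j=(n_j,\theta_j)$.

We choose elements $b_j\in B$ inductively. Put $r_j=i(b_j)$, let $R_j$ be the span of $r_1,\dots,r_j$, and let $R_0=0$. We require:
\begin{enumerate}
\item[(a)] $r_j$ is at distance greater than $\eta$ from $R_{j-1}$;
\item[(b)] $\theta_l(b_l)\notin\pi_{n_l}(R_j)$ for every $l\leq j$ with $t_l\in\Theta$.
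\end{enumerate}
Suppose that $b_1,\dots,b_{j-1}$ have been chosen. Since $R_j=R_{j-1}\cup(r_j+R_{j-1})$, condition (b) for $l<j$ says that
$$\pi_{n_l}i(b_j)\notin\theta_l(b_l)+\pi_{n_l}(R_{j-1}).$$
For $l=j$, if $t_j\in\Theta$, it says that neither $\theta_j(b_j)$ nor $(\theta_j+\pi_{n_j}i)(b_j)$ lies in $\pi_{n_j}(R_{j-1})$. Thus (b) is a finite list of conditions $\varphi(b_j)\neq a$, where each $\varphi$ is a non-constant continuous map from $K$ to some $A_n$.

By the choice of $\eta$ and the density of $i(B)$, some $b\in B$ satisfies (a). We now go through the list. If $\varphi(b)=a$, we replace $b$ by $b+x+y$, where $x,y\in K$ and $\varphi(x)\neq\varphi(y)$. Since $K$ is connected, $\varphi$ is not locally constant, so $x$ and $y$ can be taken arbitrarily close. All the maps involved are uniformly continuous on $K$. Hence, if $x$ and $y$ are close enough, (a) and the conditions already obtained remain true. After finitely many steps we have $b_j$.

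Let $R=\bigcup_jR_j$. By (a), the $r_j$ are linearly independent and every non-zero element of $R$ has norm greater than $\eta$. By (b),
\begin{equation}\label{eq:killed}
\theta_j(b_j)\notin\pi_{n_j}(R)\qquad\text{whenever }t_j\in\Theta.
\end{equation}
For a non-empty set $S\subseteq\mathbb N$, let $R_S$ be the span of $\{r_j\mid m_j\in S\}$, let $X_S=A/R_S$, and let $q_S$ be the projection. Then $X_S$ is a connected Polish Boolean group. It is non-trivial because $R_S$ is discrete.

\step{Continuous maps between the quotients.} Let $F:X_S\rightarrow X_T$ be continuous. By Proposition \ref{prop:lift}, for each $a\in A$ there is a unique $\psi_a\in\mathcal C$ such that
$$q_T\psi_a(x)=Fq_S(a+i(x))+Fq_S(a)\qquad(x\in K).$$
The map $a\mapsto\psi_a$ is continuous. Indeed, $K$ is compact, so $q_T(\psi_a+\psi_{a'})$ tends uniformly to $0$ as $a'\rightarrow a$. Once its norm is less than $\eta/4$, it has a lift in $\mathcal C$ of the same norm, and this lift is $\psi_a+\psi_{a'}$ by uniqueness.

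By (\ref{eq:loc}) and the connectedness of $A$, the map $\pi_n\psi_a$ does not depend on $a$. As this holds for every $n$, the map $\psi=\psi_a$ does not depend on $a$ either. By induction on the number of terms of $b$ we obtain
\begin{equation}\label{eq:affine}
Fq_S(i(b))=F(0)+q_T\psi(b)\qquad(b\in B).
\end{equation}
In particular, $\psi(b_j)\in R_T$ whenever $m_j\in S$.

Suppose that $(n,\pi_n\psi)\in\Theta$ for some $n$. There is $j$ with $t_j=(n,\pi_n\psi)$ and $m_j\in S$. Then $\theta_j(b_j)=\pi_n\psi(b_j)\in\pi_n(R)$, contrary to (\ref{eq:killed}). Hence, for each $n$, either $\pi_n\psi=0$ or $\pi_n\psi=\pi_ni$. Projecting to $A_0$, where $\pi_0i\neq0$, we see that the same alternative holds for all $n$. Therefore $\psi=0$ or $\psi=i$.

If $\psi=0$, then $F$ is constant, by (\ref{eq:affine}) and density. If $\psi=i$, then $Fq_S=F(0)+q_T$. In this case $R_S\subseteq R_T$, and so $S\subseteq T$ by the linear independence of the $r_j$.

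Taking $S=T$, we conclude that every continuous self-map of $X_S$ is constant or a translation. The sets $S$ that contain exactly one of $2m$ and $2m+1$ for every $m\geq0$ are pairwise incomparable. They give the required family of $2^{\aleph_0}$ groups.

\step{Paths and homotopies.} A path in $X_S$ lifts to a path $\gamma$ in $A$ by Proposition \ref{prop:lift}. Each $\pi_n\gamma$ is locally constant, so $\gamma$ is constant. Hence homotopic maps into $X_S$ are equal, and $\mathcal E(X_S)=Aut(X_S)$ is the group of translations.
\end{proof}

\begin{rem}
The restriction to Boolean groups is necessary. In a uniquely homogeneous topological group, inversion is a homeomorphism with a fixed point, so it is the identity.
\end{rem}

\begin{rem}\label{rem:connected}
If $J$ is a countable closed subset of $X_S$, then $X_S\setminus J$ is connected. Suppose that it is the union of two disjoint non-empty open sets. One of the continua $C=q_S(i(K)+\dots+i(K))$ meets both. The set $J+C$ is meagre by Proposition \ref{prop:large}, so there are arbitrarily small elements $t\notin J+C$. For such a small $t$, the continuum $C+t$ misses $J$ and still meets both open sets, which is impossible.
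\end{rem}

\section{The compact case and proof of Theorem \ref{thm:compact}}\label{sec:compact}

Let $S^2$ be the oriented unit sphere with its geodesic distance $d$. Let $X$ be the set of its unit tangent vectors, $p:X\rightarrow S^2$ the projection, and $F_y=p^{-1}(y)$ the circle over $y$ with its usual metric. We denote by $\rho_\alpha$ the rotation of tangent vectors through the angle $\alpha$. The group $SO(3)$ acts simply transitively on $X$ and commutes with every $\rho_\alpha$.

For $z\neq\pm y$, let $u_y(z)\in F_y$ be the direction of the shortest geodesic from $y$ to $z$. We will use the following consequence of the spherical law of cosines.

\begin{lem}\label{lem:half}
Suppose that $0<d(o,y)<\pi/2$, $z\neq y$ and $d(o,z)\leq d(o,y)$. Then $u_y(z)$ lies in the closed half circle centred at $u_y(o)$.
\end{lem}
\begin{proof}
Put $a=d(o,y)$ and $r=d(y,z)$, and let $\beta$ be the angle between $u_y(o)$ and $u_y(z)$. Then $\cos a\cos r+\sin a\sin r\cos\beta=\cos d(o,z)\geq\cos a$, so $\cos\beta\geq0$.
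\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:compact}}]
We define a topology on $X$ for each real number $c>0$.

\step{Construction of $X_c$ and properties.} For $z\neq\pm y$ put
$$f^c_y(z)=\rho_{c/d(y,z)}\,u_y(z).$$
Let $r_y:X\setminus F_{-y}\rightarrow F_y$ be the identity on $F_y$ and $f^c_y\circ p$ elsewhere. Let $X_c$ be the set $X$ with the topology generated by the sets $p^{-1}(U)$ and $r_y^{-1}(W)$, where $U\subseteq S^2$ and $W\subseteq F_y$ are open.

Outside $F_y$, the map $r_y$ is a continuous function of $p$. Hence the sets $p^{-1}(U)\cap r_y^{-1}(W)$, with $y\in U$ and $x\in W$, form a neighbourhood basis at a point $x\in F_y$. In other words,
\begin{equation}\label{eq:conv}
x_\nu\rightarrow x\in F_y\quad\text{if and only if}\quad p(x_\nu)\rightarrow y\ \text{ and }\ r_y(x_\nu)\rightarrow x.
\end{equation}
It follows that $X_c$ is Hausdorff and first countable, and that each $F_y$ keeps its topology. Every net has a subnet along which $p$ converges to some $y$, and a further subnet along which $r_y$ converges. So $X_c$ is compact. It is connected because $p$ is a quotient map with connected fibres onto $S^2$. The definition of the topology is invariant under $SO(3)$, so this group acts by homeomorphisms.

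\step{The path components are the fibres.} Suppose that $\gamma:[0,1]\rightarrow X_c$ is a path and $p\gamma$ is not constant. Restricting it, we may assume that the image of $p\gamma$ has diameter less than $\pi/2$. Let $y$ be a point of this image farthest from $o=p\gamma(0)$, and let $t_0>0$ be the first time at which $p\gamma$ reaches $y$. By Lemma \ref{lem:half}, the vectors $u_y(p\gamma(t))$ with $t<t_0$ lie in a closed half circle $W$.

As $t$ increases to $t_0$, the points $f^c_y(p\gamma(t))$ tend to $\gamma(t_0)$ by (\ref{eq:conv}). The continuous function $c/d(y,p\gamma(t))$ tends to infinity, so it takes every value $\alpha$ modulo $2\pi$ at times arbitrarily close to $t_0$. Hence $\gamma(t_0)\in\rho_\alpha(W)$ for every $\alpha$, which is impossible.

\step{Maps covering a homeomorphism.} Let $\Phi:X_c\rightarrow X_{c'}$ be a continuous map such that $p\Phi=hp$ for a homeomorphism $h$ of $S^2$. For every $y\in S^2$ we have
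\begin{equation}\label{eq:asym}
\operatorname{dist}\big(f^{c'}_{h(y)}(h(z)),\ \Phi(f^c_y(z))\big)\longrightarrow0\qquad\text{as }z\rightarrow y,\ z\neq y.
\end{equation}
By compactness of $F_y$, it is enough to check this along sequences $z_k$ for which $f^c_y(z_k)$ converges to some $x\in F_y$. Pick $x_k\in F_{z_k}$. By (\ref{eq:conv}), $x_k\rightarrow x$, so $\Phi(x_k)\rightarrow\Phi(x)$. Using (\ref{eq:conv}) again, we see that both points in (\ref{eq:asym}) tend to $\Phi(x)$.

Suppose in addition that $c=c'$ and that $h$ is an isometry, with differential $h_*$. Given $x\in F_y$ and $\alpha\in\mathbb R$, let $z_k$ be the point at distance $c/(\alpha+2\pi k)$ from $y$ in the direction $x$, for large $k$. Then (\ref{eq:asym}) gives $\Phi(\rho_\alpha x)=\rho_\alpha h_*(x)$. Taking $\alpha=0$ we get $\Phi=h_*$. Thus $h_*$ commutes with all $\rho_\alpha$, and we conclude that
\begin{equation}\label{eq:rot}
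h\in SO(3)\quad\text{and}\quad\Phi=h_*.
\end{equation}

\step{Homeomorphisms.} Let $\Phi:X_c\rightarrow X_{c'}$ be a homeomorphism. It permutes the path components, so it covers a homeomorphism $h$ of $S^2$. We prove that $h$ is $(c'/c)$-Lipschitz.

Let $M>c'/c$, let $D$ be a closed spherical disc such that $D$ and $h(D)$ have diameter less than $\pi/2$, and let $o\in D$. Suppose that the function
$$z\mapsto d(h(z),h(o))-M\,d(z,o)$$
has a positive maximum on $D$, attained at $y$. Then $y\neq o$. For $0<r\leq d(y,o)$, let $z_r\in D$ be the point at distance $r$ from $y$ on the geodesic from $y$ to $o$. Maximality gives
$$d(h(z_r),h(o))\leq d(h(y),h(o))-Mr.$$
Hence $r'=d(h(y),h(z_r))$ satisfies $r'\geq Mr$. By Lemma \ref{lem:half}, the vectors $u_{h(y)}(h(z_r))$ stay in a half circle.

We measure angles by real numbers that depend continuously on $r$. The angle of $f^{c'}_{h(y)}(h(z_r))$ is $c'/r'+O(1)$. The angle of $f^c_y(z_r)$ is $c/r$ plus a constant. Since $\Phi:F_y\rightarrow F_{h(y)}$ is a homeomorphism of circles, the angle of $\Phi(f^c_y(z_r))$ is $\pm c/r+O(1)$. The difference between the angles of the two points in (\ref{eq:asym}) therefore has absolute value at least
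$$\frac{c-c'/M}{r}-O(1),$$
which tends to infinity as $r\rightarrow0$. On the other hand, this difference is continuous in $r$, and by (\ref{eq:asym}) its distance to $2\pi\mathbb Z$ tends to $0$. So it is bounded, a contradiction.

Thus $h$ is locally $M$-Lipschitz for every $M>c'/c$. Subdividing geodesics, we see that $h$ is $(c'/c)$-Lipschitz. Since $h$ is onto, comparing diameters gives $c'\geq c$. The same argument applies to $\Phi^{-1}$. Hence $c=c'$ and $h$ is an isometry. By (\ref{eq:rot}), $Aut(X_c)=SO(3)$. We have also shown that the spaces $X_c$ are pairwise non-homeomorphic.

\step{Homotopy equivalences.} A self-map of $X_c$ homotopic to the identity preserves every path component. It therefore covers the identity of $S^2$, and by (\ref{eq:rot}) it is the identity. Consequently, every self-homotopy equivalence is a homeomorphism and the kernel of $\tau$ is trivial.
\end{proof}

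\begin{proof}[\textbf{Proof of Corollary \ref{cor:uh}}]
The spaces of Theorem \ref{thm:polish} and Theorem \ref{thm:compact} are infinite, and their groups of homeomorphisms act simply transitively.
\end{proof}

\section{Homomorphisms of groups and proof of Theorem \ref{thm:homo}}\label{sec:homo}

As in \cite{cmr}, one part of the space will be rigid under homotopies and carry the group $H$, and a contractible part will carry the group $G$.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:homo}}]
Let $V=H\times\mathbb N$, with $H$ acting by left multiplication on the first factor. Give $V$ the metric in which different points are at distance $1$. We will glue along $V$ countably many complete separable metric spaces of diameter $1$, each containing $V$ isometrically. The distance between points $x,y$ of different pieces is $\min\{1,\inf_{v\in V}(d(x,v)+d(v,y))\}$. In the resulting space each piece is closed, and each piece minus $V$ is open. The space is Polish, since a Cauchy sequence either has a subsequence in one piece or converges to a point of $V$.

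\step{Construction of $Y$ and properties.} Let $Z$ be one of the groups $X_S$ of Section \ref{sec:polish}, and take $\eta$ for $Z$ as in Proposition \ref{prop:large}. Choose elements $z_v\in Z$, $v\in V$, one after another, each at distance greater than $\eta$ from the span of the previous ones. The set $J=\{z_v\mid v\in V\}$ is closed, infinite and linearly independent. In particular, no non-trivial translation preserves it. Give $Z$ the metric $\min\{1,\|x+y\|/\eta\}$.

For each $h\in H$ take a copy $Z_h$ of $Z$ and identify its point $z_v$ with $hv\in V$. Let $Y$ be the union of these pieces. An element $k\in H$ acts isometrically on $Y$ by sending $Z_h$ identically onto $Z_{kh}$. This extends its action on $V$.

Every homeomorphism $\Phi$ of $Y$ with $\Phi(V)=V$ is given by an element of $H$. Indeed, by Remark \ref{rem:connected}, the $Z_h$ are the closures of the components of $Y\setminus V$. So $\Phi$ maps each $Z_h$ onto some $Z_{h'}$. By Theorem \ref{thm:polish} it does so by a translation, which preserves $J$ and is therefore trivial. Hence $\Phi(hv)=h'v$ for all $v\in V$. This shows that $k=h'h^{-1}$ does not depend on $h$, and $\Phi=k$.

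\step{Construction of $D$ and properties.} Let $\Delta$ be the graph with vertex set $G\sqcup V$ and the following edges, where $g\in G$:
\begin{itemize}
\item an edge $e(g,v)$ from $g$ to $f(g)v$, for each $v\in V$;
\item an edge $e(g,a)$ from $g$ to $ga$, for each $a\in G\setminus\{1\}$.
\end{itemize}
The group $G$ acts on $\Delta$, by left multiplication on $G$ and through $f$ on $V$. The action on edges is free. Let $C\Delta$ be the cone over $\Delta$, made of equilateral triangles of side $1$, with its path metric. It is complete and separable, and $G$ acts on it by isometries with closed orbits. Choose distinct points $y_1,y_2,\dots$ forming a dense subset of the union of the open triangles over the edges $e(1,\cdot)$.

Let $T_1,T_2,\dots$ be compact metric trees, each with a dense set of branch points, such that the orders of all the branch points in the family are finite and pairwise different. As in \cite{wille}, they are obtained from segments by repeatedly attaching very short segments at midpoints, using a new order each time, and completing. These trees are pairwise non-homeomorphic and have no homeomorphisms other than the identity. For all $g\in G$ and $m\geq1$, attach a copy of $T_m$ to $C\Delta$ at $gy_m$, by a fixed end point of $T_m$. Let $D$ be the resulting space, with its path metric truncated at $1$. It is complete and separable, and $G$ acts on it faithfully by isometries.

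Every homeomorphism $\Phi$ of $D$ is given by an element of $G$. Indeed, $C\Delta$ is the union of the simple closed curves of $D$, so $\Phi$ preserves it. Hence $\Phi$ permutes the attached trees, sending each copy of $T_m$ identically onto a copy of $T_m$. Thus $\Phi(y)\in Gy$ for a dense set of points $y\in C\Delta$. Since the action is isometric with closed orbits, this holds for all $y\in C\Delta$. The translates of an open triangle are pairwise disjoint open subsets of $C\Delta$. By connectedness, $\Phi$ agrees with a single element of $G$ on each open triangle, and hence on its closure. Two triangles that share a vertex of $G$ give the same element. Every triangle has a vertex in $G$, and any two vertices of $G$ lie on a common triangle. So $\Phi$ agrees with one element of $G$ on $C\Delta$, and therefore on $D$.

\step{Construction of $X_f$ and its homeomorphisms.} Let $X_f$ be the union of $D$ and $Y$ along $V$. It is a connected Polish space, on which $G$ acts by isometries, the action on $Y$ being through $f$. Since paths in $Z$ are constant, the path components of $X_f$ are $D$ and the points of $Y\setminus V$.

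A homeomorphism of $X_f$ therefore preserves $D$, the closure $Y$ of its complement, and $V=D\cap Y$. It acts as some $g\in G$ on $D$ and as some $k\in H$ on $Y$. Comparing the two actions on $V$ gives $k=f(g)$. Hence $Aut(X_f)=G$.

\step{Homotopy equivalences.} The space $D$ strongly deformation retracts onto the metric tree $CV\subset C\Delta$. To see this, first contract the attached trees along geodesics. Next write the points of $C\Delta$ as $(x,t)$, with $x\in\Delta$ and $t=0$ at the apex, and shrink $t$ to $t\max\{0,1-2d_\Delta(x,V)\}$. Finally, for the points other than the apex, slide $x$ along its edge to the nearest point of $V$. Hence $X'=CV\cup Y$ is a strong deformation retract of $X_f$. The group $H$ acts on $X'$.

Let $\Phi$ be a self-homotopy equivalence of $X'$ with homotopy inverse $\Phi'$. A map homotopic to the identity fixes every point of $Y\setminus V$, and so every point of $Y$. In particular $\Phi$ is injective on $V$, so it maps the path component $CV$ into itself. Since $\Phi$ permutes the path components, it maps $Y\setminus V$ into itself. Hence $\Phi(Y)\subseteq Y$ and $\Phi(V)\subseteq V$. The same holds for $\Phi'$. Therefore $\Phi$ restricts to a homeomorphism of the pair $(Y,V)$, that is, to an element $k\in H$.

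This element depends only on the homotopy class of $\Phi$, because the points of $Y\setminus V$ are path components. Conversely, $\Phi$ is homotopic to $k$, by the homotopy that is stationary on $Y$ and follows the geodesic from $\Phi(x)$ to $kx$ for $x\in CV$. So restriction to $Y$ gives an isomorphism $\mathcal E(X_f)\simeq\mathcal E(X')\simeq H$. Since $g\in G$ acts on $Y$ as $f(g)$, this isomorphism sends $\tau(g)$ to $f(g)$.
\end{proof}

\end{document}
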